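\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\k}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
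\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{Sup-Norms and Fourth Moments of Half Integral Weight Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a cuspidal Hecke eigenform of half integral weight $\k$ and level $4N$, with $N$ odd and squarefree. We prove that $\|y^{\k/2}f\|_\infty \ll N^{\frac13+\vep}\|y^{\k/2}f\|_2$ unless the Shimura lift of $f$ is exceptional, and that all levels $N\le X$ together have only $O(\log\log X)$ exceptional lifts up to twist. For prime $N$ we also prove an essentially optimal bound for the fourth moment of the eigenforms in the Kohnen plus space of $\Gamma_1(4N)$. It follows that almost all of these forms satisfy the sup-norm bound with exponent $\frac14+\vep$.\blfootnote{2020 \emph{Mathematics Subject Classification}: Primary 11F37; Secondary 11F03, 11F66.}\blfootnote{\emph{Key words and phrases}: sup-norm, $L^4$-norm, half integral weight, amplification, geometry of numbers.}
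\end{abstract}

\section{Introduction}\label{sec:introduction}

A cusp form $f$ of weight $\k$ gives a bounded function $y^{\k/2}|f|$ on a modular curve, and the height of its peaks measures how evenly the form is spread over the curve. We study this question when $\k$ is half an odd integer and the curve is $\Gamma_0(4N)\backslash\H$, with $N$ large. Taking all $L^p$-norms with respect to the hyperbolic probability measure, we ask for which $\alpha$ one has
\[
 \|y^{\k/2}f\|_\infty \ll_{\vep,\k} N^{\alpha+\vep}\|y^{\k/2}f\|_2 .
\]
The value $\alpha=\frac12$ needs no arithmetic input. For Hecke eigenforms of squarefree level one expects $\alpha=0$.

The use of Hecke operators in such problems goes back to Iwaniec and Sarnak \cite{IS}. For integral weight and squarefree level, Blomer and Holowinsky \cite{BH} were the first to go below $\frac12$, and Harcos and Templier \cite{HT2,HT3} reached the Weyl-type exponent $\frac13$. Khayutin, Nelson and Steiner \cite{KNS} then obtained $\frac14$ for trivial nebentypus. They deduced it from a sharp bound for a fourth moment, by a method that began in \cite{St2}. Templier \cite{Te} has shown that $\frac14$ cannot be lowered if all levels and characters are allowed. Blomer \cite{Bl} proved that the $L^4$-norm is $O(N^\vep)$ on average over the forms of prime level $N$.

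Much less is known in half integral weight. K{\i}ral \cite{Ki} gave the exponent $\frac12-\frac1{18}$, and Steiner \cite{St1} treated the weight aspect. There are two obstacles. The Hecke operators exist only for square determinants, which makes amplification expensive. Also, the triple product formula used in \cite{Bl} and the theta kernel used in \cite{KNS} do not apply to these forms. We show that the exponents $\frac13$ and $\frac14$ can nevertheless be reached, the first with extremely few exceptions and the second for almost all forms.

\begin{theorem}\label{thm:sup}
Let $\k\ge\frac32$ be half an odd integer and let $\vep>0$. There is a constant $C=C(\vep,\k)$ with the following property. Let $N$ be odd and squarefree, let $f$ be a cuspidal Hecke eigenform of weight $\k$, level $4N$ and any nebentypus, and let $\pi$ be its Shimura lift. If $L(s,\Ad\pi)$ has no zero with $|s-1|\le C/\log 2N$, then
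\begin{equation}\label{eq:third}
 \|y^{\k/2}f\|_\infty\ll_{\vep,\k}N^{\frac13+\vep}\|y^{\k/2}f\|_2 .
\end{equation}
Without any hypothesis on zeros, the same bound holds with $\frac37$ in place of $\frac13$.
\end{theorem}

Call $f$ \emph{exceptional} if $L(s,\Ad\pi)$ does have a zero in this disc. Under the Riemann hypothesis for these $L$-functions there are no exceptional forms of large level. Unconditionally we have the following.

\begin{theorem}\label{thm:exceptions}
Let $X\ge 10$. The Shimura lifts of all exceptional forms with $N\le X$ fall into $O_{\vep,\k}(\log\log X)$ classes under twisting by Dirichlet characters. Moreover, for all but $O_{\vep,\k}(\log\log X)$ primes $N\le X$, the bound \eqref{eq:third} holds for every cuspidal Hecke eigenform of weight $\k$ and level $4N$, whatever its nebentypus.
\end{theorem}

The last theorem gives the expected exponent $\alpha=0$ in the sense of fourth moments. Here $\hgt(z)$ is the height of $z$ in the cusps, defined in Section \ref{sec:notation}.

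\begin{theorem}\label{thm:fourth}
Let $\k\ge\frac52$ be half an odd integer and let $N$ be an odd prime. For each character $\chi$ modulo $N$ choose an orthonormal basis $\B_\chi$ of Hecke eigenforms for the Kohnen plus space $S_\k^+(4N,\chi)$. Let $\B$ be the union of these bases, so that $\#\B\asymp N^2$. Then for every $z=x+iy\in\H$,
\begin{equation}\label{eq:pointwise}
 \sum_{f\in\B}\bigl|y^{\k/2}f(z)\bigr|^4\ll_{\vep,\k}N^{2+\vep}\bigl(1+N\min(\hgt(z),1)^2\bigr).
\end{equation}
Consequently
\begin{equation}\label{eq:L4}
 \frac1{\#\B}\sum_{f\in\B}\|y^{\k/2}f\|_4^4\ll_{\vep,\k}N^\vep ,
\end{equation}
and for any $\delta>0$ the inequality $\|y^{\k/2}f\|_\infty\le N^{\frac14+\delta}$ holds for all $f\in\B$ outside a proportion $O_{\vep,\k}(N^{-4\delta+\vep})$.
\end{theorem}

Each norm in \eqref{eq:L4} is at least $1$, so this bound is sharp up to $N^\vep$. The shape of \eqref{eq:pointwise}, including the height term, is that of the fourth moment bound in \cite{KNS}. Two things are not proved here. We do not show that exceptional forms never occur, and we do not obtain $\frac14$ for every form, because the proof of \eqref{eq:pointwise} needs the sum over $\chi$.

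The cusps require more care than in integral weight, since the Fourier coefficients are no longer Hecke eigenvalues. In particular we cannot use \cite[Proposition 2]{Ki}. That estimate is stated for arbitrary cusp forms, and it fails for the reproducing kernel at $z=i$, whose normalized value there is $\gg N^{1/2}$ when $\k>2$. Proposition \ref{prop:fourier} below takes its place.

We outline the proofs. For Theorem \ref{thm:sup} we bound $f(z)$ by the values of $f$ at the images of $z$ under matrices of determinant $\ell^2$, with $\ell$ a prime of size $L$. There are about $L^3$ such points, and the count of Harcos and Templier shows that they hardly overlap while $L^3\le N$. Near the cusps we amplify the Fourier coefficients instead, and the two ranges meet exactly. This gives $|y^{\k/2}f|^2\ll N^{1+\vep}/L$ if the Hecke eigenvalues at these primes are not usually small. That such a lower bound improves amplification was already remarked in \cite{IS}. As in Linnik's work on quadratic non-residues (compare \cite{DK}), a density theorem shows that it fails very rarely.

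For Theorem \ref{thm:fourth} we add up the Shimura lifts of the $f\in\B_\chi$ with weights $|y^{\k/2}f(z)|^2$. The Petersson norm of the resulting form majorizes the fourth moment. Its $m$th Fourier coefficient is a sum over matrices of determinant about $m^2$, and the relevant range is $m\approx N$. Each such sum has about $N$ terms, with signs coming from the theta multiplier. We do not analyze these signs. Averaging over $\chi$ leaves only pairs of matrices with congruent diagonals modulo $N$, and we show that such pairs are hardly more numerous than the matrices themselves.

\section{Notation}\label{sec:notation}

We write $e(z)=e^{2\pi iz}$, $\mathrm{d}\mu=y^{-2}\d x\d y$ and $k=\k-\frac12$. The hyperbolic distance $d(z,w)$ satisfies $\cosh d(z,w)=1+2u(z,w)$, where $u(z,w)=|z-w|^2/(4\Im z\Im w)$. Implied constants may depend on $\k$ and $\vep$, and $\vep$ may change from line to line. The integer $N$ is odd and squarefree, and we may assume that it is large. Put $\Gamma=\Gamma_0(4N)$ and $\V=\mu(\Gamma\backslash\H)=N^{1+o(1)}$.

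For $\gamma=\bsm a&b\\c&d\esm\in\Gamma_0(4)$ let
\[
 J(\gamma,z)=\vep_d^{-1}\kron cd\left(\frac{cz+d}{|cz+d|}\right)^{1/2},\qquad (F|\gamma^*)(z)=J(\gamma,z)^{-2\k}F(\gamma z),
\]
with the conventions of Shimura \cite{Sh}. For a general $g=\bsm a&b\\c&d\esm\in\GL_2^+(\R)$ we put $(F|g)(z)=((cz+d)/|cz+d|)^{-\k}F(gz)$, with a fixed choice of branch.

Given $f\in S_\k(4N,\eta)$ we write $F=y^{\k/2}f$, and we always normalize $\|F\|_2=1$. Thus $F|\gamma^*=\eta(d)F$ for $\gamma\in\Gamma$. The mean value property of $f$ gives
\begin{equation}\label{eq:meanvalue}
 |F(z)|\ll\int_{d(w,z)\le1}|F(w)|\d\mu(w).
\end{equation}
The Fourier expansion will be written as
\[
 F(z)=\sum_{n\ge1}c(n)n^{-1/2}W(nz),\qquad W(z)=y^{\k/2}e(z).
\]

Let $M(n)$ be the set of integral matrices of determinant $n$ whose lower left entry is divisible by $4N$. If $(n,2N)=1$, then $\Gamma\backslash M(n)$ is represented by the matrices $\bsm a&b\\0&d\esm$ with $ad=n$, $d>0$ and $b$ modulo $d$.

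For a prime $\ell\nmid2N$, let $T_\ell$ be $\ell^{1-\k}$ times Shimura's operator $T(\ell^2)$. Being a double coset operator, it has the form
\begin{equation}\label{eq:heckeCosets}
 T_\ell F=\frac1\ell\sum_{\Gamma\delta}F_\delta ,
\end{equation}
where the sum is over the $\ell^2+\ell$ cosets of primitive matrices in $M(\ell^2)$. Here $F_\delta$ depends only on $\Gamma\delta$, equals $F|\delta$ up to a constant of modulus one, and satisfies $F_\delta|\gamma^*=F_{\delta\gamma}$ for $\gamma\in\Gamma_1(4N)$. By \cite[Theorem 1.7]{Sh},
\begin{equation}\label{eq:URV}
 T_\ell=U+R+\eta(\ell)^2V,
\end{equation}
where $U$, $R$ and $V$ replace $c(n)$ by
\[
 c(\ell^2n),\qquad \eta(\ell)\kron{(-1)^kn}{\ell}\ell^{-1/2}c(n)\qquad\text{and}\qquad c(n/\ell^2)
\]
respectively. Note that $UV=1$ and $UR=RV=0$.

A \emph{Hecke eigenform} is a form with $T_\ell F=\lambda(\ell)F$ for all $\ell\nmid2N$. By the work of Shimura, Niwa and Cipra \cite{Sh,Ni,Ci}, the $\lambda(\ell)$ are the normalized eigenvalues of a cuspidal newform $\pi$ of weight $2k$, character $\eta^2$ and level dividing $2N$. This is the Shimura lift. (It is cuspidal also for $\k=\frac32$, because these levels carry no unary theta series of that weight.) Deligne's theorem gives $|\lambda(\ell)|\le2$. We say that $\ell$ has \emph{type $1$} if $|\lambda(\ell)|\ge\frac1{10}$, and \emph{type $2$} otherwise.

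Let $\cO$ be the ring of integral matrices $\bsm a&b\\c&d\esm$ with $N\mid c$. Let $\cJ\subset\cO$ be the ideal given by $N\mid a$ and $N\mid d$, or equivalently by $\tr\equiv\det\equiv0\pmod N$. Let $A_0(N)$ be the group generated by $\Gamma_0(N)$ and the Atkin--Lehner matrices of level $N$, modulo scalars. We represent its elements by integral matrices with determinant dividing $N$. This group normalizes $\cO$, $\cJ$ and $\Gamma_0(N)$, and it is transitive on $\mathbb P^1(\Q)$. Define
\[
 \hgt(z)=\max_{\sigma\in A_0(N)}\Im\sigma z .
\]
Then $\hgt(z)\gg1/N$ by \cite[Lemma 2.2]{HT2}.

If $g\in\SL_2(\R)$ maps $i$ to $z$, we let $|\delta|_z$ denote the Frobenius norm of $g^{-1}\delta g$. We have $|\delta|_z^2\ge2|\det\delta|$ and $|\sigma\delta\sigma^{-1}|_{\sigma z}=|\delta|_z$, and for $\det\delta>0$ also
\begin{equation}\label{eq:norm}
 |\delta|_z^2=(2+4u(\delta z,z))\det\delta .
\end{equation}
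Finally, we recall that a plane lattice of covolume $D$ has $O(1+A/D)$ primitive vectors in a disc of area $A$ centered at the origin.

\section{Bound for the supremum norm}\label{sec:sup}

Throughout this section $f$ is a Hecke eigenform. We begin with its Fourier coefficients at an arbitrary cusp.

\begin{lemma}\label{lem:cusp}
For $\sigma\in A_0(N)$, the function $G=F|\sigma$ has an expansion
\[
 G(z)=\sum_{n\ge1}c_\sigma(n)n^{-1/2}W(nz/16),
\]
and for $X\ge1$,
\begin{equation}\label{eq:rankin}
 \sum_{n\le X}|c_\sigma(n)|^2\ll N^\vep(N+X).
\end{equation}
If $\ell>10^4$ is a prime of type $\nu$ and $\ell\nmid 2Nn$, then $|c_\sigma(n)|\ll|c_\sigma(\ell^{2\nu}n)|$.
\end{lemma}

\begin{proof}
We have $\sigma\bsm1&4\\0&1\esm\sigma^{-1}=1+4Q$ with $Q\in\cJ$, and this matrix lies in $\Gamma_1(4N)$. Since $F^4$ has integral weight and no theta multiplier, $G^4$ has period $4$. Hence $G$ has period $16$, which gives the expansion.

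The left side of \eqref{eq:rankin} is at most a constant times the integral of $|G|^2\d\mu$ over the region $0\le x\le16$, $y\ge1/X$. A $\Gamma_0(N)$-orbit meets this region $O(1+X/N)$ times. Indeed, for the orbit of $w$ we are counting primitive vectors of the lattice $\Z Nw+\Z$ in a disc of area $\pi X\Im w$. The function $|G|^2$ is invariant under $\sigma^{-1}\Gamma\sigma\subset\Gamma_0(N)$ and has integral $\V$ over a fundamental domain for that group. This proves \eqref{eq:rankin}.

Next we claim that there is a power $M$ of $2N$, divisible by $16$, such that $\sigma\Gamma(M)\sigma^{-1}\subset\Gamma_1(4N)$ and
\begin{equation}\label{eq:conjugation}
 (\Phi|\sigma)|\gamma^*=\bigl(\Phi|(\sigma\gamma\sigma^{-1})^*\bigr)|\sigma
\end{equation}
for all $\gamma\in\Gamma(M)$ and all functions $\Phi$. The matrices in $\GL_2^+(\Z[\frac1{2N}])$ for which such an $M$ exists form a group. It contains the scalars and $\bsm1&1\\0&1\esm$. By the transformation laws of $\theta(dz)$ and $\theta(-1/4z)$, see \cite[\S1]{Sh}, it also contains $\bsm d&0\\0&1\esm$ for $d\mid 2N$, and $\bsm0&-1\\4&0\esm$. These matrices generate $\GL_2^+(\Z[\frac1{2N}])$, so the claim follows. In particular $G|\gamma^*=G$ for $\gamma\in\Gamma(M)$.

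Let $\beta$ run over the $\ell^2+\ell$ primitive matrices $\bsm a&Mb\\0&d\esm$ with $ad=\ell^2$ and $b$ modulo $d$. They lie in $\cO$, are scalar modulo $4$, and are pairwise inequivalent under $\SL_2(\Z)$. So the matrices $\sigma\beta\sigma^{-1}$ represent the cosets in \eqref{eq:heckeCosets}. Put $G_\beta=F_{\sigma\beta\sigma^{-1}}|\sigma$. Then
\[
 \lambda(\ell)G=\frac1\ell\sum_\beta G_\beta,\qquad G_\beta(z)=\xi_\beta G(\beta z),\qquad|\xi_\beta|=1 .
\]
By \eqref{eq:conjugation}, $G_\beta|\gamma^*=G_{\beta'}$ whenever $\beta\gamma=\gamma'\beta'$ with $\gamma,\gamma'\in\Gamma(M)$. Taking $\gamma=\bsm1&M\\0&1\esm$, we see that $\xi_\beta$ does not depend on $b$ when $d=\ell^2$.

Now let $a=d=\ell$ and write $\xi_b$ for $\xi_\beta$. Choose $\gamma=\bsm p&q\\r&s\esm\in\Gamma(M)$ with $r=M\ell^2$. The entry $s$ can be put in any nonzero class modulo $\ell$. Let $b'\equiv bs^2\pmod\ell$, $t=Mb/\ell$ and $t'=Mb'/\ell$. Then
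\[
 \gamma'=\begin{pmatrix}1&t\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-t'\\0&1\end{pmatrix}
 =\begin{pmatrix}p+tr&q+ts-t'p-tt'r\\r&s-t'r\end{pmatrix}\in\Gamma(M).
\]
As $s-t'r\equiv s\pmod{4M\ell}$, we have $\kron r{s-t'r}=\kron rs$, and so $J(\gamma',z+t')=J(\gamma,z)$. Therefore
\[
 \xi_{b'}G(z+t')=\xi_bJ(\gamma,z)^{-2\k}G(\gamma'(z+t'))=\xi_bG(z+t').
\]
Thus $\xi_b$ depends only on $\kron b\ell$.

Comparing Fourier coefficients, we now get
\[
 \lambda(\ell)c_\sigma(n)=\xi\,c_\sigma(\ell^2n)+g(n)c_\sigma(n)+\xi'c_\sigma(n/\ell^2),
\]
with $|\xi|=|\xi'|=1$ and $g(n)=\ell^{-1}\sum_{b=1}^{\ell-1}\xi_b\,e(nMb/16\ell)$. Always $|g(n)|\le1$. For $\ell\nmid n$, the evaluation of Gauss sums gives $|g(n)|\le2\ell^{-1/2}\le\frac1{50}$. So for $\ell\nmid n$ of type $1$ we obtain $|c_\sigma(\ell^2n)|\ge\frac1{20}|c_\sigma(n)|$. For type $2$ we obtain $|c_\sigma(\ell^2n)|\le\frac15|c_\sigma(n)|$, and the relation at $\ell^2n$ then gives $|c_\sigma(\ell^4n)|\ge\frac12|c_\sigma(n)|$.
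\end{proof}

By an \emph{amplifier} of type $\nu$ and length $L$ we mean a set $\cP$ of $\gg L/\log L$ primes $\ell\in[L,2L]$, none dividing $2N$ and all of type $\nu$, where
\begin{equation}\label{eq:length}
 N^{1/10}\le L\le N^{1/(4\nu-1)} .
\end{equation}

\begin{prop}\label{prop:fourier}
If $f$ has an amplifier of type $\nu$ and length $L$, and if $\hgt(z)\ge L^{2\nu}/N$, then $|F(z)|^2\ll N^{1+\vep}/L$.
\end{prop}

\begin{proof}
Write $z=\sigma w$ with $\sigma\in A_0(N)$ and $\Im w=y=\hgt(z)$. Put $X=N^\vep(1+1/y)$. An integer of size $N^{O(1)}$ has $O(1)$ prime factors in $\cP$, so Lemma \ref{lem:cusp} gives
\[
 \#\cP\sum_{n\le X}|c_\sigma(n)|^2\ll\sum_{\ell\in\cP}\sum_{n\le X}|c_\sigma(\ell^{2\nu}n)|^2\ll\sum_{n\le(2L)^{2\nu}X}|c_\sigma(n)|^2\ll N^{1+\vep}.
\]
By \eqref{eq:rankin}, the terms with $n>X$ contribute $O(1)$ to the expansion of $G(w)$. To the remaining terms we apply the Cauchy--Schwarz inequality, noting that $\sum_nn^{-1}|W(nw/16)|^2\ll1$ uniformly in $w$.
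\end{proof}

\subsection{Amplification}

Let $\cN_1(z,B)$ be the number of $\delta\in\cO$ such that $\det\delta$ is a positive square and $|\delta|_z\le B$.

\begin{prop}\label{prop:amplify}
If $f$ has an amplifier of type $\nu$ and length $L$, then
\[
 |F(z)|^2\ll\frac{N^{1+\vep}}{L^{2\nu+2}}\Bigl(L^{2\nu+1}\cN_1(z,3)+\sum_{j=0}^{2\nu-1}L^j\,\cN_1\bigl(z,3(2L)^{2\nu-j}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
For a prime $\ell$ of type $\nu$ we have
\begin{equation}\label{eq:neighbors}
 |F(z)|\ll\ell^{-\nu}\sum_{\beta\in\Gamma\backslash M(\ell^{2\nu})}|F(\beta z)| .
\end{equation}
When $\nu=1$ this follows from \eqref{eq:heckeCosets}. When $\nu=2$, put $\omega=\eta(\ell)^2$ and square \eqref{eq:URV}:
\[
 T_\ell^2-\omega\Bigl(1+\frac1\ell\Bigr)=U^2+RU+\omega VU+\Bigl(R^2-\frac\omega\ell\Bigr)+\omega VR+\omega^2V^2 .
\]
Here $(R^2-\omega/\ell)F(z)=-\omega\ell^{-2}\sum_{b\bmod\ell}F(z+b/\ell)$. Hence each of the six operators on the right is a sum over distinct upper triangular representatives of $\Gamma\backslash M(\ell^4)$, with coefficients of modulus $\ell^{-2}$. Since $|\lambda(\ell)|<\frac1{10}$, we get \eqref{eq:neighbors}.

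Let $\rho(w)=\sum_{\ell\in\cP}\#\{\gamma\in M(\ell^{2\nu}):d(\gamma z,w)\le1\}$. We sum \eqref{eq:neighbors} over $\cP$, and apply \eqref{eq:meanvalue} and the Cauchy--Schwarz inequality. This yields
\[
 (\#\cP)^2|F(z)|^2\ll L^{-2\nu}\Bigl(\int_{\Gamma\backslash\H}|F|\rho\d\mu\Bigr)^2\le L^{-2\nu}\,\V\int_{\Gamma\backslash\H}\rho^2\d\mu .
\]
After unfolding one factor $\rho$, the last integral is
\[
 \ll\sum_{\ell,\ell'\in\cP}\ \sum_{\beta\in\Gamma\backslash M(\ell^{2\nu})}\#\{\gamma\in M(\ell'^{2\nu}):d(\gamma z,\beta z)\le2\}.
\]
The matrix $\delta=\ell^{2\nu}\beta^{-1}\gamma$ lies in $M((\ell\ell')^{2\nu})$, and $|\delta|_z\le3\sqrt{\det\delta}$ by \eqref{eq:norm}. The multiplication rule of the classical Hecke algebra tells us how often each $\delta$ occurs. If $\ell\ne\ell'$, it occurs once. If $\ell=\ell'$, it occurs $\sum\ell^j$ times, the sum being over those $0\le j\le2\nu$ with $\ell^{-j}\delta\in M(\ell^{4\nu-2j})$. For $j<2\nu$ the determinant of $\ell^{-j}\delta$ determines the primes, while for $j=2\nu$ there are at most $2L$ choices of $\ell$. The proposition follows.
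\end{proof}

\subsection{Counting Matrices}\label{subsec:counting}

Let $\Lambda$ and $\Lambda'$ be the lattices of traceless matrices in $\cO$ and $\cJ$, with the norm $|\cdot|_z$. Their covolumes are $\sqrt2N$ and $\sqrt2N^2$. We count their points by means of successive minima, as in \cite{BM} and \cite{KNS}.

The form $\langle Q,Q'\rangle=\tr(QQ')$ differs from the Euclidean inner product by an isometry, namely transposition of $g^{-1}Q'g$. So we may use it to form dual lattices. In coordinates $\bsm a&b\\c&-a\esm$ it equals $2aa'+bc'+cb'$, from which we see that
\begin{equation}\label{eq:dual}
 \Lambda'\text{ is a sublattice of index $2$ in }N\Lambda^\vee .
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $y=\hgt(z)\le2$ and $B\ge1$.
\begin{enumerate}
\item[(a)] The number of nilpotent $Q\in\Lambda$ with $|Q|_z\le B$ is $\ll1+(NB)^\vep By$.
\item[(b)] The number of $Q\in\Lambda$ with $|Q|_z\le B$ is $\ll B+B^2(y+N^{-1/2})+B^3/N$.
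\item[(c)] Every nonzero vector of $\Lambda'$ has length at least $\min(N^{1/2},1/y)$. The number of primitive vectors of $\Lambda'$ of length at most $B$ is $\ll1+B^2/N+B^3/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under $A_0(N)$, so assume that $\Im z=y$. A primitive nilpotent element of $\Lambda$ has the form $\pm\sigma^{-1}\bsm0&1\\0&0\esm\sigma$ with $\sigma\in A_0(N)$, and hence has length $1/\Im\sigma z\ge1/y$. Explicitly, these elements are
\[
 \pm\frac Nh\begin{pmatrix}-rs&r^2\\-s^2&rs\end{pmatrix},\qquad(r,s)=1,\quad h=(s,N),
\]
with length $N|sz-r|^2/(hy)$. For fixed $h$, those of length at most $T$ give primitive vectors $sz-r$ of the lattice $\Z hz+\Z$ in a disc of area $\pi Thy/N$. So there are $O(1+T/N)$ of them. The number of nonzero nilpotent $Q$ with $|Q|_z\le B$ is therefore
\[
 \ll N^\vep\sum_{1\le j\le By}\Bigl(1+\frac B{jN}\Bigr).
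\]
Since $y\gg1/N$, this proves (a).

Let $\mu_i$ and $\mu_i'$ be the successive minima of $\Lambda$ and $\Lambda'$. A traceless matrix that is not nilpotent has nonzero determinant, and the determinant is divisible by $N$ on $\Lambda'$. Together with the lower bound for nilpotent elements, this gives $\mu_1\ge\frac12$ and $\mu_1'\ge\min(N^{1/2},1/y)$. Mahler's transference theorem and \eqref{eq:dual} give $\mu_3\mu_1'\asymp\mu_3'\mu_1\asymp N$. By Minkowski's second theorem,
\[
 \mu_1\mu_2\asymp N/\mu_3\asymp\mu_1',\qquad\mu_1'\mu_2'\asymp N^2/\mu_3'\gg N .
\]
The number of points of $\Lambda$ of length at most $B$ is $\ll\prod_i(1+B/\mu_i)$, which gives (b). If $B<\mu_2'$, then $\Lambda'$ has at most two primitive vectors of length at most $B$. Otherwise it has $\ll B^2/(\mu_1'\mu_2')+B^3/N^2$ vectors of length at most $B$. This gives (c).
\end{proof}

The next estimate is essentially due to Harcos and Templier \cite[\S2]{HT3}.

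\begin{lemma}\label{lem:count}
If $y=\hgt(z)\le2$ and $B\ge1$, then
\[
 \cN_1(z,B)\ll(NB)^\vep\bigl(B+B^2(y+N^{-1/2})+B^3/N\bigr).
\]
\end{lemma}

\begin{proof}
Let $\delta$ have trace $t$ and determinant $m^2$, and put $Q=2\delta-t\in\Lambda$. Then $|Q|_z\le2B$, we have $t,m\ll B$, and
\begin{equation}\label{eq:factor}
 (t-2m)(t+2m)=-\det Q .
\end{equation}
For a given $Q$ there are $O(B^\vep)$ solutions $(t,m)$ if $\det Q\ne0$, and $O(B)$ if $Q$ is nilpotent. Now apply parts (a) and (b) of Lemma \ref{lem:lattice}.
\end{proof}

\begin{prop}\label{prop:sup}
If $f$ has an amplifier of length $L$, of either type, then $\|F\|_\infty^2\ll N^{1+\vep}/L$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fourier} we may assume that $\hgt(z)<L^{2\nu}/N\le1$. By Lemma \ref{lem:count}, the expression in large parentheses in Proposition \ref{prop:amplify} is then
\[
 \ll N^\vep\bigl(L^{2\nu+1}+L^{4\nu}N^{-1/2}+L^{6\nu}N^{-1}\bigr).
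\]
This is $\ll N^\vep L^{2\nu+1}$ by \eqref{eq:length}.
\end{proof}

\subsection{Finding an Amplifier}

\begin{lemma}\label{lem:noCM}
The Shimura lift $\pi$ does not have complex multiplication.
\end{lemma}

\begin{proof}
Suppose that $\pi\cong\pi\otimes\psi$, where $\psi$ is the character of an imaginary quadratic field. Since $\psi_\infty(-1)=-1$, there is a prime $p$ with $\psi_p(-1)=-1$, and $\psi_p$ is ramified. The conductor exponent of $\pi_p$ is at most one. A ramified twist of an unramified or a Steinberg representation has exponent at least two. So $\pi_p$ is a principal series induced from a ramified character and an unramified character $\omega$. The isomorphism forces the ramified one to be $\omega\psi_p$. Then the central character of $\pi_p$ takes the value $-1$ at $-1$. This is impossible, because the central character comes from $\eta^2$ and is a square.
\end{proof}

By \cite{GJ} it follows that $\Ad\pi$ is a cuspidal representation of $\GL_3$. Its analytic conductor is $O(N^2)$. Write $-\frac{L'}L(s,\Ad\pi)=\sum_na(n)n^{-s}$. Then $a(n)$ is supported on prime powers, $|a(\ell^j)|\le3\log\ell$, and $a(\ell)=(|\lambda(\ell)|^2-1)\log\ell$ for $\ell\nmid2N$.

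\begin{proof}[Proof of Theorem \ref{thm:sup}]
Take $L=N^{1/7}$. At least half of the primes $\ell\nmid 2N$ in $[L,2L]$ have the same type, and they form an amplifier. Proposition \ref{prop:sup} gives $\|F\|_\infty\ll N^{3/7+\vep}$.

Now suppose that $f$ is not exceptional. We may assume $\vep<\frac1{10}$. Fix a smooth $\phi\ge0$ with compact support in $(\frac13-\vep,\frac13)$ and with integral $1$. The function $\Phi(w)=\int\phi(t)e^{wt}\d t$ satisfies $\Phi(w)\ll|w|^{-2}$ for $\Re w\le0$. Mellin inversion gives
\[
 \sum_n\frac{a(n)}n\phi\Bigl(\frac{\log n}{\log N}\Bigr)=-\log N\sum_\rho\Phi\bigl((\rho-1)\log N\bigr),
\]
where $\rho$ runs over all zeros of $L(s,\Ad\pi)$, including the trivial ones.

For $r\ge1/\log N$, the number of zeros with $|\rho-1|\le r$ is $\ll r\log(N(1+r))$. For $r\ge1$ this is the usual count. For $r\le1$ it is Linnik's lemma, which follows from
\[
 \sum_{0<\Re\rho<1}\Re\frac1{1+r-\rho}=\Re\frac{L'}L(1+r,\Ad\pi)+O(\log N)\ll\log N ;
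\]
see \cite[Chapter 5]{IK}. Summing over dyadic $r\ge C/\log2N$, we find that the sum over $\rho$ is $O(1/C+1/\log N)$. Higher prime powers and the primes dividing $2N$ contribute $O(1)$ to the sum over $n$. So if $C$ and $N$ are large in terms of $\vep$ and $\k$, the prime number theorem gives
\[
 \sum_{\ell\nmid2N}|\lambda(\ell)|^2\,\frac{\log\ell}\ell\,\phi\Bigl(\frac{\log\ell}{\log N}\Bigr)\ge\frac12\log N .
\]
The primes of type $2$ contribute at most $(\frac1{100}+o(1))\log N$ to this sum, and $|\lambda(\ell)|\le2$ for the others. Hence some interval $[L,2L]$ with $N^{1/3-\vep}\le L\le N^{1/3}$ contains $\gg L/\log L$ primes of type $1$. They form an amplifier, and Proposition \ref{prop:sup} gives \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptions}]
We use the log-free density theorem of Thorner and Zaman \cite[Theorem 1.2]{TZ} in the following form. Let $\Pi$ run over the cuspidal representations of $\GL_3$ over $\Q$ with trivial central character and analytic conductor at most $Q$. Then the total number of zeros of the $L(s,\Pi)$ with $\Re\rho>\sigma$ and $|\Im\rho|\le1$ is $O(Q^{A(1-\sigma)})$ for $0\le\sigma\le1$, where $A$ is an absolute constant.

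For $Y<N\le Y^2$ with $Y$ large, take $Q\asymp Y^4$ and $\sigma=1-C/\log Y$. We find that the exceptional forms in this range give $O_{\vep,\k}(1)$ representations $\Ad\pi$. Apart from finitely many, the levels $N\le X$ are covered by $O(\log\log X)$ such ranges. Since $\Ad\pi$ determines $\pi$ up to twist \cite{Ra}, the first assertion follows.

Let $N$ be prime. If $N$ divides the level of $\pi$, then it is the only odd prime at which $\Ad\pi$ ramifies, so $\Ad\pi$ determines $N$. Otherwise $\pi$ is one of the finitely many newforms of weight $2k$ and level $1$ or $2$. Since $L(1,\Ad\pi)\neq0$, these give no exceptional forms when $N$ is large.
\end{proof}

\section{Bound for the fourth moment}\label{sec:fourth}

From now on $N$ is prime and $\k\ge\frac52$. For a character $\chi$ modulo $N$ put $\eta=\chi\cdot\kron{4\chi(-1)}{\cdot}$ and $n^*=\chi(-1)(-1)^kn$. The plus space $S_\k^+(4N,\chi)$ consists of the forms in $S_\k(4N,\eta)$ with $c(n)=0$ unless $n^*\equiv0,1\pmod4$. Its dimension is $\asymp N$, see \cite{Koj}. We need two standard facts about it. They are due to Kohnen \cite{Ko1,Ko2} for real $\chi$; for general $\chi$ see \cite{MR,KT,LZ}.
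\begin{enumerate}
\item[(K1)] The orthogonal projection of $S_\k(4N,\eta)$ onto the plus space is a linear combination of the identity and the slash operators by $\bsm4&1\\0&4\esm\bsm1&0\\4Nj&1\esm$, $0\le j\le3$. The coefficients are bounded and depend on $\chi$ only through $\chi(-1)$.
\item[(K2)] If $f$ is in the plus space and $D$ is a fundamental discriminant (possibly $1$) with $\chi(-1)(-1)^kD>0$, then
\[
 \sum_{r\ge1}\Bigl(\sum_{d\mid r}\chi(d)\kron Ddd^{-1/2}c\Bigl(\frac{|D|r^2}{d^2}\Bigr)\Bigr)r^{k-1/2}e(rz)\in S_{2k}(N,\chi^2),
\]
and this map commutes with the Hecke operators at the primes $\ell\nmid2N$.
\end{enumerate}

By (K2), the Shimura lift of $f\in\B_\chi$ is a newform of level $1$ or $N$. We write it as $g_f(w)=\sum_m\lambda_f(m)m^{k-1/2}e(mw)$. Fix $z\in\H$, put $M=N^{1+\vep}$, and let
\[
 h_\chi(m)=\sum_{f\in\B_\chi}\lambda_f(m)|F(z)|^2 .
\]

\begin{prop}\label{prop:dual}
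We have
\[
 \sum_{f\in\B_\chi}|F(z)|^4\ll N^{-1+\vep}\sum_{m\le M,\ N\nmid m}|h_\chi(m)|^2 .
\]
\end{prop}

\begin{proof}
The form $H=\sum_f|F(z)|^2g_f\in S_{2k}(N,\chi^2)$ has normalized Fourier coefficients $h_\chi(m)$. Let $(\cdot,\cdot)$ be the Petersson product on $\Gamma_0(N)\backslash\H$ with respect to $\mathrm{d}\mu$. By Hoffstein and Lockhart \cite{HL}, $(g_f,g_f)\gg N^{1-\vep}$. Distinct newforms are orthogonal and the weights $|F(z)|^2$ are nonnegative, so
\[
 (H,H)\gg N^{1-\vep}\sum_f|F(z)|^4 .
\]

For an upper bound we cover a fundamental domain by Siegel sets, as in \cite{KNS}. The usual fundamental domain lies in the union of the Siegel set of height $\sqrt3/2$ and the Fricke image of the Siegel set of height $\sqrt3/(2N)$. We apply this to the Fricke transform of $H$, whose normalized coefficients we call $\tilde h(m)$. Parseval's identity gives
\[
 (H,H)\ll\sum_m|h_\chi(m)|^2e^{-m/N}+\sum_m|\tilde h(m)|^2e^{-m}.
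\]
The Fricke transform of $g_f$ is either $N^kg_f(Nw)$ or a newform times a constant of modulus one. By Deligne's bound, $\tilde h(m)\ll m\,h_\chi(1)$ and $|h_\chi(m)|\le\tau(m)h_\chi(1)$. Hence the second sum is $O(h_\chi(1)^2)$. So is the part of the first sum with $N\mid m$ or $m>M$.
\end{proof}

\subsection{The Automorphic Kernel}

Since $\k>2$, the reproducing kernel of $S_\k(4N,\eta)$ is a constant depending on $\k$ times
\[
 \V\sum_{\gamma\in\Gamma}\overline{\eta(d_\gamma)}\,J(\gamma,w)^{-2\k}\left(\frac{2i\sqrt{\Im\gamma w\,\Im z}}{\gamma w-\bar z}\right)^{\k},
\]
where $d_\gamma$ denotes the lower right entry of $\gamma$. We apply (K1) in the variable $w$, representing the identity by $\bsm4&0\\0&4\esm$. All five matrices lie in $\cO$, have determinant $16$, and have lower right entry $4$. We obtain
\begin{equation}\label{eq:kernel}
 K_\chi(w,z):=\sum_{f\in\B_\chi}F(w)\overline{F(z)}=\V\,\chi(4)\sum_{\substack{\delta\in\cO\\\det\delta=16}}\overline{\chi(d_\delta)}\,k_\delta(w,z).
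\end{equation}
Here $k_\delta(w,z)\ll(1+u(\delta w,z))^{-\k/2}$, and $k_\delta$ depends on $\chi$ only through $\chi(-1)$. For $n\ge1$ define
\[
 \cS(n)=\sum_{\mathfrak c\in\cO/\cJ}\Bigl(\sum_{\substack{\omega\in\mathfrak c\\\det\omega=n^2}}\Bigl(\frac n{|\omega|_z}\Bigr)^\k\Bigr)^2 .
\]

\begin{prop}\label{prop:kernel}
We have
\[
 \sum_{\chi\bmod N}\ \sum_{m\le M,\ N\nmid m}|h_\chi(m)|^2\ll N^{3+\vep}\sum_{n\le32M}\frac{\cS(n)}{n^2}.
\]
\end{prop}

\begin{proof}
We may fix the sign $\chi(-1)$. The first step is to write $\lambda_f(m)F$ as a sum of translates of $F$. This has to be done for even $m$ as well.

Each form in (K2) lies in the space spanned by $g_f$ and, when $g_f$ has level one, $g_f(Nw)$. It is therefore an eigenform at every prime $\ell\ne N$, including $\ell=2$. In terms of $c(n)$ this says that
\[
 \lambda_f(\ell)c(n)=c(\ell^2n)+\chi(\ell)\kron{n^*}\ell\ell^{-1/2}c(n)+\chi(\ell)^2c(n/\ell^2)
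\]
whenever $n^*\equiv0,1\pmod4$. Regard the right side as $U+R+\chi(\ell)^2V$, acting on sequences supported on such $n$. The relations $UV=1$ and $UR=RV=0$ give
\[
 1-(U+R+\chi(\ell)^2V)X+\chi(\ell)^2X^2=(1-UX)(1-RX)(1-\chi(\ell)^2VX).
\]
We invert this power series in $X$ and take the product over $\ell$. For $N\nmid m$ the result is the following formula (compare \cite[\S4]{EZ}):
\begin{equation}\label{eq:Tm}
 \lambda_f(m)F(z)=\sum_{abd=m}\frac{\chi(bd^2)}{d\sqrt b}\sum_{n\ge1}\psi_b(n)c(a^2n)n^{-1/2}W(nd^2z).
\end{equation}
Here $\psi_b(n)=\kron{n^*}b$ if $n^*\equiv0,1\pmod4$, and $\psi_b(n)=0$ otherwise.

Write $b=b_1b_2^2$ with $b_1$ squarefree. By M\"obius inversion, $\psi_b$ is a sum of functions $\psi_{b,v}$ indexed by the squarefree $v\mid b_2$ coprime to $2b_1$. Each $\psi_{b,v}$ is the product of a bounded function modulo $8$, the primitive quadratic character modulo the odd part of $b_1$, and the indicator function of $v\mid n$. So with $q=8b_1v$,
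\[
 \psi_{b,v}(n)=\sum_{t\bmod q}\hat\psi(t)e(nt/q),\qquad\hat\psi(t)\ll b_1^{-1/2}v^{-1}.
\]
The corresponding part of the sum over $n$ in \eqref{eq:Tm} equals
\[
 \frac1a\sum_{t\bmod qa^2}\hat\psi(t)F(\beta_tz),\qquad\beta_t=\begin{pmatrix}qd^2&t\\0&qa^2\end{pmatrix}.
\]
Now multiply by $\overline{F(z)}$ and sum over $f\in\B_\chi$. This expresses $h_\chi(m)$ as a sum of $O(m^\vep)$ blocks, indexed by $(a,b,d,v)$, of the form
\begin{equation}\label{eq:block}
 \frac{\chi(bd^2)}{b_2\,n}\sum_{t\bmod qa^2}w_tK_\chi(\beta_tz,z).
\end{equation}
Here $n=4qad$, so that $n\le32m$ and $N\nmid n$. The weights $w_t\ll1$ do not depend on $\chi$.

Insert \eqref{eq:kernel} and put $\omega=\delta\beta_t$. Then $\omega\in\cO$, $\det\omega=n^2$ and $d_\omega\equiv qa^2d_\delta\pmod N$. Each $\omega$ arises $O(1)$ times, because $\omega$ and the coset $\delta\SL_2(\Z)$ determine $t$. By \eqref{eq:norm}, the block \eqref{eq:block} therefore has absolute value
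\[
 \frac\V{b_2\,n}\Bigl|\sum_{\substack{\omega\in\cO\\\det\omega=n^2}}\overline{\chi(d_\omega)}\,w'_\omega\Bigr|,\qquad w'_\omega\ll\Bigl(\frac n{|\omega|_z}\Bigr)^\k,
\]
with $w'_\omega$ independent of $\chi$. We square this and, by positivity, extend the sum over $\chi$ to all characters modulo $N$. Only pairs with $d_\omega\equiv d_{\omega'}\pmod N$ survive. As $\det\omega=\det\omega'$ is prime to $N$, such a pair satisfies $\omega-\omega'\in\cJ$. The result is thus $\ll N^3b_2^{-2}n^{-2}\cS(n)$.

Finally, as $m$ varies, a given pair $(n,b_2)$ belongs to $O(n^\vep)$ blocks, and $\sum b_2^{-2}$ converges.
\end{proof}

\subsection{Counting Pairs of Matrices}

Let $\cN_2(z,B)$ be the number of pairs $\omega,\omega'\in\cO$ such that $\omega-\omega'\in\cJ$, the determinants are equal to the same positive square, and $|\omega|_z,|\omega'|_z\le B$. For $B=N$ and $\hgt(z)\le N^{-1/2}$, the next lemma gives the same bound $N^{2+\vep}$ for pairs that Lemma \ref{lem:count} gives for single matrices.

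\begin{lemma}\label{lem:pairs}
If $y=\hgt(z)\le2$ and $B\ge1$, then
\[
 \cN_2(z,B)\ll(NB)^\vep B^2(1+B/N)^3(1+Ny^2).
\]
\end{lemma}

\begin{proof}
Within one class modulo $\cJ$ the trace takes $O(1+B/N)$ values. By the Cauchy--Schwarz inequality, we lose only a factor $O(1+B/N)$ by requiring also that $\tr\omega=\tr\omega'=t$. Put $Q=2\omega-t$ and $Q'=2\omega'-t$. These are vectors of $\Lambda$ of length at most $2B$, and
\begin{equation}\label{eq:QQ}
 Q-Q'\in\Lambda',\qquad\det Q=\det Q' .
\end{equation}
By \eqref{eq:factor} and Lemma \ref{lem:lattice}(a), the nilpotent pairs $(Q,Q')$ account for $\ll(NB)^\vep(B+B^3y^2)$ pairs $(\omega,\omega')$. Every other pair $(Q,Q')$ accounts for $O(B^\vep)$ of them. It remains to count the solutions of \eqref{eq:QQ}.

By Lemma \ref{lem:lattice}(b) there are $\ll B^2+B^3/N$ solutions with $Q=Q'$. Otherwise write $Q-Q'=jP$, with $P$ primitive in $\Lambda'$ and $1\le j\le4B/|P|_z$. The equality of determinants says that $\langle P,Q+Q'\rangle=0$. The covolume of the plane lattice $\Lambda\cap P^\perp$ is the covolume of $\Lambda$ times the length of a primitive vector of $\Lambda^\vee$ on the line $\R P$. By \eqref{eq:dual} this is $\asymp|P|_z$. All nonzero vectors of $\Lambda$ have length at least $\frac12$. Hence the number of choices for $Q+Q'$ is
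\[
 \ll B+B^2/|P|_z\ll B^2/|P|_z .
\]
Summing over $j$, and then over $P$ in dyadic ranges with Lemma \ref{lem:lattice}(c), we see that the number of solutions with $Q\ne Q'$ is
\[
 \ll B^3\sum_{\substack{P\text{ primitive}\\|P|_z\le4B}}\frac1{|P|_z^2}\ll B^3\Bigl(y^2+\frac{\log2B}N+\frac B{N^2}\Bigr).
\]
All of these contributions are $\ll(NB)^\vep B^2(1+B/N)^2(1+Ny^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourth}]
Suppose first that $y=\hgt(z)\le2$. By Propositions \ref{prop:dual} and \ref{prop:kernel}, the bound \eqref{eq:pointwise} will follow from
\begin{equation}\label{eq:goal}
 \frac1{Y^2}\sum_{Y\le n<2Y}\cS(n)\ll N^\vep(1+Ny^2),\qquad1\le Y\le32M .
\end{equation}
The sum $\cS(n)$ is unchanged when $z$ is moved by $A_0(N)$, so assume that $\Im z=y$ and $|\Re z|\le\frac12$. We split the matrices $\omega$ according to $2^jY\le|\omega|_z<2^{j+1}Y$, where $j\ge0$.

A matrix with $|\omega|_z\le B$ has entries $\ll N^{O(1)}B$. By the divisor bound, at most $N^{O(1)}B^{2+\vep}$ such matrices have determinant $n^2$. Since $\k>2$, the ranges with $2^j>N^A$ contribute $O(1)$ to \eqref{eq:goal} if $A$ is a large constant. For the remaining ranges, Minkowski's inequality and Lemma \ref{lem:pairs} bound the square root of the left side of \eqref{eq:goal} by
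\[
 \sum_{2^j\le N^A}\frac{\cN_2(z,2^{j+1}Y)^{1/2}}{2^{j\k}\,Y}\ll N^\vep(1+Ny^2)^{1/2}\sum_{2^j\le N^A}2^{j(5/2-\k)} .
\]
The last sum is $O(\log N)$, and \eqref{eq:goal} follows.

If $\hgt(z)>2$, write $z=\sigma w$ with $\sigma\in A_0(N)$ and $\Im w>2$. Computing the Fourier coefficients of $F|\sigma$ at height $1$ gives
\begin{equation}\label{eq:high}
 |F(z)|\ll\int_0^{16}|F(\sigma(t+i))|\d t .
\end{equation}
The points $\sigma(t+i)$ have height $1$. So \eqref{eq:pointwise} follows from H\"older's inequality and the case already proved.

The group $\Gamma$ has bounded index in $A_0(N)$. Therefore
\[
 \int_{\Gamma\backslash\H}\min(\hgt(z),1)^2\d\mu(z)\ll\int_0^\infty\min(y,1)^2\,\frac{\mathrm{d}y}{y^2}=2 .
\]
Since $\V\asymp N$, integrating \eqref{eq:pointwise} gives \eqref{eq:L4}.

Finally, if $\hgt(z)\le2$, then by Lemma \ref{lem:count} the ball in \eqref{eq:meanvalue} covers each point of $\Gamma\backslash\H$ at most $O(N^\vep)$ times. With H\"older's inequality and \eqref{eq:high}, this shows that $\|F\|_\infty^4\ll N^{1+\vep}\|F\|_4^4$. Hence the average of $\|F\|_\infty^4$ over $\B$ is $O(N^{1+\vep})$, and the last assertion of the theorem follows from Markov's inequality.
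\end{proof}

\end{document}
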